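# A short proof of the BSDE characterization of optimal reinsurance with jump clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brachetta, Callegaro, Ceci and Sgarra characterize the value of a partially observed reinsurance problem with self-exciting claims as the unique square-integrable solution of a backward stochastic differential equation (BSDE). We give a short proof that uses only textbook martingale theory. It needs no BSDE existence theorem, no Lipschitz estimate and no filtering equation. The statement itself needs a correction: as printed it is false, because its hypotheses do not make the value process square integrable. We prove the full conclusion whenever the terminal value is square integrable, and also whenever the BSDE has any solution in the stated space. The proof therefore applies in every case in which the printed statement is true.

## 1. Introduction

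**Known results.** The main theorem of [1] is Theorem 5.7, in the numbering of the arXiv version. Its proof has three parts:

1. exponential moment estimates for the claims and the filtered intensity, obtained from a change of measure and the Kushner–Stratonovich equation;
2. the existence theorem of Papapantoleon, Possamaï and Saplaouras [5] for BSDEs with stochastic Lipschitz generators, whose hypotheses are checked using these estimates;
3. a verification theorem, which needs further moment estimates.

Later treatments of related models [3, 4] also obtain existence from [5]. The earlier paper [2] assumes a bounded intensity and, as explained in [1], derives the BSDE assuming that an optimal control exists. The elementary theory of [6] assumes a uniformly Lipschitz generator. I know of no previous proof of the theorem that avoids part 2.

**What is new.** Section 3 replaces all three parts by one direct argument. Reinsurance multiplies the exponential cost by a factor that lies between two positive random variables, neither of which depends on the strategy. The lower bound forces the Doob–Meyer decomposition of the value process to be the BSDE. The upper bound gives uniqueness. The probabilistic tools are ones that [1] already uses to define the objects in its theorem.

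Section 4 concerns the correction and is not used in that argument. It gives a counterexample to the printed statement. It also shows that the statement is true below a critical risk aversion and false above it. Section 5 treats the expected value premium, which the hypotheses of [1] turn out to exclude when claims are self-exciting.

**Credit.** The framework is the classical martingale approach to control [7, 8, 9], including the use of nearly optimal controls to identify the drift of the value process. Lim and Quenez [10] use dynamic programming to obtain an exponential utility value process as a subsolution of a BSDE. Section 4 uses two familiar devices: exponential-affine test functions, as in [11], and comparison with a Yule process.

## 2. Setting and results

### The model

Fix $T>0$. In a filtration $\mathbb F$, let $m$ (claims) and $m'$ (external shocks) be marked point processes on $(0,T]\times(0,\infty)$. They have finitely many points and no common jump times. Their compensators are $\lambda_{t-}F(dz)\,dt$ and $\rho F'(dz)\,dt$, where $F,F'$ are probability laws and
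$$
d\lambda_t=\alpha(\beta-\lambda_t)\,dt+\int\ell(z)\,m(dt,dz)+\int z\,m'(dt,dz).
$$
Here $\alpha,\beta,\lambda_0,\rho>0$, and $\ell\ge0$ is measurable. The cumulative claims are $C_t=\int_0^t\!\int z\,m(ds,dz)$.

The insurer observes the completed natural filtration $\mathbb H=(\mathcal H_t)$ of $C$. It is right-continuous, and $\mathcal H_0$ is trivial. All notions refer to $\mathbb H$ unless stated otherwise. The compensator of $m$ is
$$
\nu_t(dz)\,dt=\hat\lambda_tF(dz)\,dt,
$$
where $\hat\lambda$ is the predictable projection of $\lambda_-$, written $\pi_{t-}(\lambda)$ in [1]. Since $m$ has finitely many points, $\int_0^T\hat\lambda_t\,dt<\infty$ a.s. Put $\tilde m=m-\nu_t(dz)\,dt$.

Contracts are indexed by a set $U\subseteq\overline{\mathbb R}^{\,n}$. Under contract $v$ the insurer retains $\Phi(z,v)\in[0,z]$ of a claim $z$ and pays a predictable premium rate $q_t(v)$. Both are measurable, and continuous in $v$. (The function $\Phi$ may also depend predictably on $(t,\omega)$.) There are $u_N,u_M\in U$ with
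$$
\Phi(z,u_N)=z,\qquad 0=q_t(u_N)\le q_t(v)\le q_t(u_M)<\infty .
$$
A *strategy* is a predictable $U$-valued process $u$. Its terminal wealth is
$$
X^u_T=R_0e^{rT}+\int_0^Te^{r(T-s)}\big(c_s-q_s(u_s)\big)ds-\int_0^T\!\!\int e^{r(T-s)}\Phi(z,u_s)\,m(ds,dz),
$$
where $R_0\ge0$, $r>0$, and $c\ge0$ is predictable with $E\int_0^Tc_s\,ds<\infty$.

Fix a risk aversion $\eta>0$. A strategy is *admissible* if $Ee^{-\eta X_T^u}<\infty$. It is *optimal* if it is admissible and minimizes this expectation. Write $X^N=X^{u_N}$ and $\xi=e^{-\eta X^N_T}$. The value process, called $W^N$ in [1], is
$$
W_t=\operatorname*{ess\,inf}\big\{E[e^{-\eta X^u_T}\mid\mathcal H_t]:\ u\text{ admissible},\ u=u_N\text{ on }[0,t]\big\}.
$$

### The BSDE

An *integrand* is a predictable field $\Theta_t(z)$ with $\int_0^T\!\int|\Theta_t|\,d\nu_t\,dt<\infty$ a.s. We identify integrands that agree $dP\,dt\,\nu_t(dz)$-a.e., so we may assume that $\int|\Theta_t|\,d\nu_t<\infty$ everywhere. Write
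$$
\Theta*\tilde m_t=\int_0^t\!\!\int\Theta_s(z)\,\tilde m(ds,dz),\qquad a_t=\eta e^{r(T-t)},\qquad h_t(z,v)=1-e^{-a_t(z-\Phi(z,v))}\in[0,1).
$$
For a càdlàg adapted process $Y$ and an integrand $\Theta$, put
$$
f_t(v)=-a_tq_t(v)Y_{t-}+\int\big(Y_{t-}+\Theta_t(z)\big)h_t(z,v)\,\nu_t(dz),\qquad g_t=\sup_{v\in U}f_t(v).
$$
The pair $(Y,\Theta)$ will be clear from the context. Since $f_t(u_N)=0$, we have $g\ge0$.

By dominated convergence, $f_t$ is continuous on $U$. Hence $g_t=\sup_nf_t(v_n)$ for a fixed dense sequence $(v_n)$ in $U$. In particular, $g$ is predictable and equals the essential supremum over strategies used in [1]. A *maximizer* is a strategy with $f_t(u_t)=g_t$, $dP\,dt$-a.e.

The BSDE is
$$
Y_t=\xi-\int_t^T\!\!\int\Theta_s(z)\,\tilde m(ds,dz)-\int_t^Tg_s\,ds,\qquad 0\le t\le T. \tag{1}
$$
The spaces $\mathcal S^2\subset\mathcal L^2$ and $\widehat{\mathcal L}^2$ are defined, respectively, by finiteness of
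$$
E\sup_tY_t^2,\qquad E\int_0^TY_t^2\,dt,\qquad E\int_0^T\!\!\int\Theta_t^2\,d\nu_t\,dt .
$$

The hypotheses of [1, Theorem 5.7] are:

- **(A1)** $\int(e^{bz}+e^{b\ell(z)})\,F(dz)+\int e^{bz}F'(dz)<\infty$ for all $b>0$.
- **(A2)** $E\exp\big(b\int_0^Tq_t(u_M)\,dt\big)<\infty$ for all $b>0$.

Its conclusion is:

- **(S)** The process $W$, together with the integrand $\Theta^W$ of its martingale part, is the unique solution of (1) in $\mathcal L^2\times\widehat{\mathcal L}^2$, and every maximizer is optimal.

### Results

Put $\Gamma=\exp\int_0^Ta_tq_t(u_M)\,dt$. Under (A2), $\Gamma$ has moments of all orders.

**Theorem 1.** *Assume only*
$$
E\Gamma^2<\infty\quad\text{and}\quad E[\Gamma\xi]<\infty. \tag{H}
$$
*Then every strategy is admissible, and the following hold.*

*(a) $W$ is a submartingale with a càdlàg version, and $(W,\Theta^W)$ solves (1).*

*(b) A strategy is optimal if and only if it is a maximizer for $(W,\Theta^W)$. If $U$ is compact, a maximizer exists.*

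*(c) Every solution $(Y,\Theta)$ of (1) with $\Theta\in\widehat{\mathcal L}^2$ equals $(W,\Theta^W)$.*

*(d) $(W,\Theta^W)\in\mathcal S^2\times\widehat{\mathcal L}^2$ if and only if $E\xi^2<\infty$.*

*In particular, (S) holds whenever $\Gamma$ and $\xi$ are square integrable.*

The proof in [1] also uses $E\xi^2<\infty$, but deduces it from a lemma that is false. The next theorem shows that no true case of the printed statement is lost by assuming (H).

**Theorem 2.** *Assume (A1) and (A2).*

*(a) If (1) has any solution in $\mathcal L^2\times\widehat{\mathcal L}^2$, then $E\xi^p<\infty$ for all $0<p<2$, and both (H) and (S) hold.*

*(b) Let $\eta_c=\sup\{\theta\ge0:Ee^{-2\theta X^N_T}<\infty\}$. Then (S) is true for $\eta<\eta_c$ and false for $\eta>\eta_c$.*

*(c) We always have $\eta_c>0$. If $F(\ell>0)=0$, then $\eta_c=\infty$. If $F(\ell>0)>0$ and $c$ is bounded, then $\eta_c<\infty$.*

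At $\eta=\eta_c<\infty$, the variable $\xi$ has all moments of order less than two, so Theorem 1 still applies. If $E\xi^2=\infty$ there, then $W\notin\mathcal S^2$. In that one case we do not decide whether $(W,\Theta^W)$ lies in $\mathcal L^2\times\widehat{\mathcal L}^2$.

## 3. Proof of Theorem 1

We use the following standard facts.

- **(F1)** The essential infimum of a family closed under pairwise minima is the a.s. limit of a decreasing sequence in the family [12, Proposition VI-1-1].
- **(F2)** A submartingale with right-continuous expectation has a càdlàg version [13, Theorem 1.3.13]. A nonnegative càdlàg submartingale on $[0,T]$ is a martingale plus an integrable, nondecreasing, predictable process null at $0$. A predictable local martingale of finite variation is constant [14, §I.3b].
- **(F3)** For every integrand $\Theta$, the process $\Theta*\tilde m$ is a local martingale. It is a square-integrable martingale if $\Theta\in\widehat{\mathcal L}^2$ [14, §II.1]. Every $\mathbb H$-martingale is a constant plus $\Theta*\tilde m$ for some integrand $\Theta$ [14, Theorem III.4.37].
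- **(F4)** A real function that is measurable in a parameter and continuous on a compact metric space has a maximum point depending measurably on the parameter [15, Theorem 18.19].

For a strategy $u$, define
$$
G^u_t=\exp\Big(\int_0^ta_sq_s(u_s)\,ds-\int_0^t\!\!\int a_s\big(z-\Phi(z,u_s)\big)\,m(ds,dz)\Big).
$$
Then $e^{-\eta X_T^u}=G^u_T\xi$ and $G^{u_N}=1$. For every strategy,
$$
0<e^{-a_0C_T}\le G^u_t/G^u_s\le\Gamma\qquad(0\le s\le t\le T). \tag{2}
$$
By (H), every strategy is admissible. Consequently
$$
W_t=\operatorname*{ess\,inf}_uJ_t(u),\qquad\text{where } J_t(u)=E\big[\xi\,G^u_T/G^u_t\mid\mathcal H_t\big].
$$
Note that $J_t(u)$ depends only on the values of $u$ after time $t$, and that $W_T=\xi$.

**Lemma 3 (product rule).** *Let $Y=Y_0+\Theta*\tilde m+A$, where $\Theta$ is an integrand and $A$ is càdlàg, predictable, of finite variation and null at $0$. For every strategy $u$, the process*
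$$
G^u_tY_t-\int_0^tG^u_{s-}\big(dA_s-f_s(u_s)\,ds\big)
$$
*is a local martingale.*

*Proof.* The predictable set $\{\Delta A\ne0\}$ has countable time sections. It is therefore null for the compensator, and a.s. contains no claim time. So $Y_t=Y_{t-}+\Theta_t(z)$ at each claim $(t,z)$.

Write $G=G^u$ and $h=h_t(z,u_t)$. Then $dG_t=G_{t-}\big(a_tq_t(u_t)\,dt-\int h\,m(dt,dz)\big)$. The pathwise rule $d(GY)=G_-\,dY+Y\,dG$ gives
$$
d(G_tY_t)=G_{t-}\big(dA_t-f_t(u_t)\,dt\big)+G_{t-}\int\big[\Theta_t-(Y_{t-}+\Theta_t)h\big]\,\tilde m(dt,dz).
$$
The paths of $G$ and $Y$ are bounded, so the last term is a local martingale by (F3). ∎

### Step 1. Each $G^uW$ is a submartingale

Given strategies $u,u'$, use $u$ after time $t$ on the event $\{J_t(u)\le J_t(u')\}$, and use $u'$ otherwise. This shows that the family $\{J_t(u)\}$ is closed under minima. By (F1), there are strategies $u^n$ with $J_t(u^n)\downarrow W_t$.

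Let $s\le t$. Following $u$ up to time $t$ and $u^n$ afterwards gives
$$
G^u_sW_s\le E[G^u_tJ_t(u^n)\mid\mathcal H_s],\qquad 0\le G^u_tJ_t(u^n)\le E[\Gamma\xi\mid\mathcal H_t].
$$
By dominated convergence, $G^uW$ is a nonnegative submartingale. Taking $u=u_N$, so is $W$.

The same sequence shows that
$$
EW_t=\inf_uE\big[\xi\,G^u_T/G^u_t\big]. \tag{3}
$$
Each expectation on the right is right-continuous in $t$, by (2) and dominated convergence. Hence $\limsup_{s\downarrow t}EW_s\le EW_t$. Since $EW_t$ is nondecreasing, it is right-continuous. By (F2) and (F3), $W$ has a càdlàg version, and
$$
W=W_0+\Theta^W*\tilde m+A
$$
with $A$ predictable, nondecreasing and null at $0$.

### Step 2. Existence and optimality

Form $f$ and $g$ from $(W,\Theta^W)$. By Lemma 3 and (F2), the nondecreasing part of the submartingale $G^uW$ is
$$
B^u_t=\int_0^tG^u_{s-}\big(dA_s-f_s(u_s)\,ds\big).
$$
Take the constant strategies $v_n$. Since $G^{v_n}_->0$, we get, almost surely, $dA_t\ge f_t(v_n)\,dt$ for all $n$. The density of the absolutely continuous part of $dA$ therefore dominates $\sup_nf_t(v_n)=g_t$. Thus
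$$
K_t=A_t-\int_0^tg_s\,ds
$$
is finite and nondecreasing. By the lower bound in (2), every strategy satisfies
$$
E[G^u_T\xi]-EW_0=EB^u_T=E\int_0^TG^u_{t-}\Big(dK_t+\big(g_t-f_t(u_t)\big)dt\Big)\ \ge\ E\big[e^{-a_0C_T}K_T\big]. \tag{4}
$$
The left side has infimum zero over $u$, by (3). The right side is nonnegative and does not depend on $u$. Hence $K_T=0$ a.s., so $K=0$. This proves (a).

With $K=0$, the equalities in (4) show that $u$ is optimal exactly when $f_t(u_t)=g_t$, $dP\,dt$-a.e. If $U$ is compact, (F4) applied with the predictable $\sigma$-field gives such a strategy. This proves (b).

### Step 3. Uniqueness

Let $(Y,\Theta)$ solve (1) with $\Theta\in\widehat{\mathcal L}^2$, and now form $f$ and $g$ from this pair. The process $M=Y_0+\Theta*\tilde m$ is a square-integrable martingale. Since $g\ge0$, we have $M_\tau\le Y_\tau\le\xi-(M_T-M_\tau)$ for every stopping time $\tau\le T$. Conditioning gives
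$$
E[M_T\mid\mathcal H_\tau]\le Y_\tau\le E[\xi\mid\mathcal H_\tau]. \tag{5}
$$
The variable $G^u_\tau$ is $\mathcal H_\tau$-measurable and at most $\Gamma$, so
$$
|G^u_\tau Y_\tau|\le E\big[\Gamma(\xi+|M_T|)\mid\mathcal H_\tau\big].
$$
By (H) and Cauchy–Schwarz, $\Gamma(\xi+|M_T|)$ is integrable. Hence the variables $G^u_\tau Y_\tau$ are uniformly integrable.

Apply Lemma 3 with $dA=g\,dt$ and localize. Pass to the limit, using uniform integrability for $G^uY$ and monotone convergence for the nonnegative drift. This gives
$$
J_t(u)-Y_t=E\Big[\int_t^T\frac{G^u_s}{G^u_t}\big(g_s-f_s(u_s)\big)\,ds\ \Big|\ \mathcal H_t\Big]. \tag{6}
$$
The right side is nonnegative, so $Y_t\le W_t$.

Given $\varepsilon>0$, let $u_s$ be the first $v_n$ with $f_s(v_n)\ge g_s-\varepsilon$. This is a strategy, and (2) and (6) give
$$
W_t\le J_t(u)\le Y_t+\varepsilon T\,E[\Gamma\mid\mathcal H_t].
$$
Thus the càdlàg processes $Y$ and $W$ coincide. Both $\Theta$ and $\Theta^W$ give the jump of this process at each claim. They therefore agree a.e. for $m$, and hence a.e. for its compensator. This proves (c).

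### Step 4. Square integrability

If $W\in\mathcal S^2$, then $\xi=W_T$ is square integrable.

Conversely, suppose $E\xi^2<\infty$. Since $W$ is a nonnegative submartingale, Doob's inequality gives $W\in\mathcal S^2$. By (a) and the product rule,
$$
W_t^2=W_0^2+2(W_-\Theta^W)*\tilde m_t+2\int_0^tW_sg_s\,ds+\int_0^t\!\!\int(\Theta^W_s)^2\,m(ds,dz).
$$
Here $Wg\ge0$. Stop at a localizing sequence $(\tau_n)$ for the local martingale and take expectations. Since $EW_{\tau_n}^2\le E\xi^2$, monotone convergence gives
$$
E\int_0^T\!\!\int(\Theta^W_t)^2\,d\nu_t\,dt=E\int_0^T\!\!\int(\Theta^W_t)^2\,m(dt,dz)\le E\xi^2 .
$$
This proves (d) and completes the proof of Theorem 1. ∎

The proof used neither (A1) nor the dynamics of $\lambda$.

## 4. The range of validity of the printed statement

**Lemma 4.** *Under (A1), there is $\varepsilon>0$ with $\sup_{t\le T}Ee^{\varepsilon(C_t+\lambda_t)}<\infty$. If $F(\ell>0)=0$, then $Ee^{bC_T}<\infty$ for every $b>0$.*

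*Proof.* Let $b\ge0$, and let $\gamma\ge0$ be a $C^1$ function on $[0,T]$. The $\mathbb F$-drift of $L_t=e^{bC_t+\gamma(t)\lambda_t}$ is
$$
L_t\Big[\lambda_tD(t)+\alpha\beta\gamma(t)+\rho\int(e^{\gamma(t)z}-1)\,F'(dz)\Big],
$$
where
$$
D(t)=\gamma'(t)-\alpha\gamma(t)+\int\big(e^{bz+\gamma(t)\ell(z)}-1\big)\,F(dz).
$$
If $D\le0$, the drift is at most $kL_t$ for a constant $k\ge0$. Then $e^{-kt}L_t$ is a nonnegative local supermartingale, so $\sup_tEL_t<\infty$.

Take $\gamma(t)=e^{-\kappa t}$ with $\kappa=\int(e^{\ell}-1)\,dF$. Convexity gives $\int(e^{\gamma\ell}-1)\,dF\le\kappa\gamma$. Hence
$$
D(t)\le-\alpha e^{-\kappa T}+\int(e^{bz}-1)e^{\ell(z)}F(dz),
$$
which is negative for small $b>0$. This proves the first claim.

If $\ell=0$ $F$-a.e., take any $b>0$ and the constant function $\gamma=\alpha^{-1}\int(e^{bz}-1)\,F(dz)$. Then $D=0$. ∎

**Lemma 5.** *Suppose $F(\ell>0)>0$. Choose $\delta>0$ such that $I=\{z\ge\delta:\ell(z)\ge\delta\}$ has $F(I)>0$. Put*
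$$
N_t=m((0,t]\times I),\qquad \mu=F(I)\min\{\lambda_0,\beta,\delta e^{-\alpha T}\}.
$$
*Then, for $0<t\le T$, we have $Ee^{bN_t}=\infty$ whenever $e^{-b}\le1-e^{-\mu t}$.*

*Proof.* We have $\lambda_t\ge\min\{\lambda_0,\beta\}+\delta e^{-\alpha T}N_t$. So the $\mathbb F$-intensity of $N$ is at least $\mu(1+N_{t-})$.

Let $\psi_j(t)=E\binom{N_t+j}{j}\in[1,\infty]$. Since
$$
\binom{n+1+j}{j}-\binom{n+j}{j}=\frac{j}{n+1}\binom{n+j}{j},
$$
the compensation formula gives $\psi_j(t)\ge1+j\mu\int_0^t\psi_j(s)\,ds$. Iterating, $\psi_j(t)\ge e^{j\mu t}$. With $x=e^{-\mu t}$, the binomial series gives
$$
E(1-x)^{-N_t-1}=\sum_{j\ge0}\psi_j(t)\,x^j\ge\sum_{j\ge0}1=\infty .\qquad∎
$$

### Proof of Theorem 2

(a) Let $(Y,\Theta)\in\mathcal L^2\times\widehat{\mathcal L}^2$ solve (1). Put $M^*=\sup_t|Y_0+\Theta*\tilde m_t|$, which is square integrable. Since $g\ge0$, we have $Y\ge-M^*$. Therefore
$$
g_t\le a_tq_t(u_M)M^*+|Y_{t-}|\hat\lambda_t+\int|\Theta_t|\,d\nu_t .
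$$
By (1) at $t=0$ and Cauchy–Schwarz,
$$
\xi\le M^*(1+\log\Gamma)+\Big(\int_0^TY_t^2\,dt\Big)^{1/2}\Big(\int_0^T\hat\lambda_t^2\,dt\Big)^{1/2}+\Big(\int_0^T\!\!\int\Theta_t^2\,d\nu_t\,dt\Big)^{1/2}\Big(\int_0^T\hat\lambda_t\,dt\Big)^{1/2}.
$$
In each product the first factor is square integrable. The second factor has all moments, by (A2), Lemma 4 and Jensen's inequality. Hölder's inequality gives $E\xi^p<\infty$ for $0<p<2$, and then (H). By Theorem 1(c), $(Y,\Theta)=(W,\Theta^W)$. Statement (S) now follows from Theorem 1(b) and (c).

(b) If $\eta<\eta_c$, then $E\xi^2<\infty$ and Theorem 1 gives (S). If $\eta>\eta_c$, choose $p<2$ with $p\eta>2\eta_c$. Then $E\xi^p=\infty$, so by (a) there is no solution in $\mathcal L^2\times\widehat{\mathcal L}^2$.

(c) The first two claims follow from Lemma 4 and $-X_T^N\le e^{rT}C_T$. If $c$ is bounded, then $-X^N_T\ge\delta N_T-\text{const}$, and Lemma 5 gives the third. ∎

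### An explicit counterexample

Take $T=\alpha=\beta=\lambda_0=\rho=r=R_0=\eta=1$ and $c\equiv1$. Let all marks equal $1$, and set
$$
\ell(z)=z,\qquad U=[0,1],\qquad \Phi(z,v)=vz,\qquad q_t(v)=2(1-v).
$$
All hypotheses of [1] hold.

Lemma 5 applies with $N=C$ and $\mu=1/e$. Since $e^{-2}<0.14<1-e^{-1/(2e)}$, it gives $Ee^{2C_t}=\infty$ for $t\in[\tfrac12,1]$.

Every strategy equal to $u_N$ on $[0,t]$ has $X^u_T\le 2e-1-C_t<5-C_t$. Thus $W_t\ge e^{C_t-5}$, and $EW_t^2=\infty$ on $[\tfrac12,1]$. So $W\notin\mathcal L^2$, and (S) fails.

### The source of the error

Lemma 4.6 of [1] claims that (A1) gives $Ee^{bC_T}<\infty$ for every $b>0$. This claim is also used in [3]. It rests on [1, Lemma A.1], which asserts
$$
E\exp\int_0^Tb_t\,dP_t=E\exp\int_0^T(e^{b_t}-1)\,dt
$$
for a unit-rate Poisson process $(P_t)$ and predictable $b$. The identity holds for bounded deterministic $b$, but not in general. If $\tau$ is the first jump time and $b_t=(\log2)\mathbf 1_{\{t\le\tau\}}$, the two sides are $2-e^{-T}$ and $1+T$.

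## 5. The expected value premium

In the examples of [1, Section 6], $q_t(u_M)$ is a positive constant times $\hat\lambda_t$. If $F(\ell>0)>0$, such a premium violates (A2). Indeed, the process $N$ of Lemma 5 is $\mathbb H$-adapted, so
$$
\int_0^T\hat\lambda_t\,dt\ge\tfrac T2\,\delta e^{-\alpha T}N_{T/2}.
$$
The proof of Theorem 1 nevertheless covers these examples.

**Corollary 6.** *Assume (A1) and $E\xi^2<\infty$. Let $U$ be compact, and suppose $q_t(u_M)\le k\hat\lambda_t$ for a constant $k$. Then (S) holds.*

*Proof.* By Jensen's inequality and Lemma 4,
$$
E\exp\Big(2\int_s^{s'}a_tq_t(u_M)\,dt\Big)\le\sup_{t\le T}Ee^{2a_0k(s'-s)\lambda_t}<\infty
$$
whenever $s'-s$ is small enough. Partition $[0,T]$ into finitely many such intervals.

The arguments of Section 3 did not use the particular form of the nonnegative terminal value. They used the triviality of $\mathcal H_0$ only to know that $Y_0$ is square integrable. They therefore apply on each interval, with any nonnegative square-integrable terminal value.

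Solving backwards gives a solution $(Y,\Theta)\in\mathcal S^2\times\widehat{\mathcal L}^2$ of (1) with $Y\ge0$. By (5), whose proof did not involve $\Gamma$, every solution in $\mathcal L^2\times\widehat{\mathcal L}^2$ has its first component in $\mathcal S^2$. Uniqueness then follows interval by interval.

For $t$ in an interval $[s,s']$ of the partition, (6) gives
$$
E\big[Y_{s'}G^u_{s'}/G^u_t\mid\mathcal H_t\big]\ge Y_t,
$$
with equality for maximizers. The tower property for nonnegative variables yields $J_t(u)\ge Y_t$, again with equality for maximizers. A maximizer exists by (F4). Using $u_N$ up to time $t$ and a maximizer afterwards has expected cost $EY_t<\infty$, so this strategy is admissible. Hence $Y=W$, and every maximizer is optimal. ∎
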